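# Dual mixed volumes of any number of star bodies, and dual quermassintegrals of convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alonso-Gutiérrez, Henk and Hernández Cifre characterized the dual quermassintegrals of two star bodies in $\mathbb R^n$. We extend their theorem to any number of star bodies. The resulting set of dual mixed volumes is semialgebraic, but for $n\ge4$ membership in it is PSPACE-hard. We also solve the problem for two *convex* bodies. Their dual quermassintegrals are exactly those of pairs of homothetic simplices, and we give a full set of sharp inequalities. For $n\le3$ convexity imposes no restriction. For $n\ge4$ it does, and the restriction cannot be expressed by finitely many polynomial inequalities.

## 1. Introduction

Throughout, $n\ge2$. A star body $K\subset\mathbb R^n$ has a positive continuous radial function $\rho_K$. Convex bodies, including simplices, always contain the origin in their interior. Homothetic means equal up to a translation and a positive dilation. The dual quermassintegrals are
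$$W_q(K,L)=\frac1n\int_{S^{n-1}}\rho_K^{\,n-q}\rho_L^{\,q}\,d\sigma,\qquad q\in\mathbb R .$$
For finite $I\subset\mathbb R$ put $W_I=(W_q)_{q\in I}$. Let $\mathcal S_I$ and $\mathcal C_I$ be the sets of values of $W_I$ on pairs of star bodies and on pairs of convex bodies.

### Known results

Lutwak's dual Aleksandrov–Fenchel inequalities [L] say that $q\mapsto\log W_q(K,L)$ is strictly convex unless $K$ and $L$ are dilates.

The main theorem of Alonso-Gutiérrez, Henk and Hernández Cifre [AHH] describes $\mathcal S_I$ when $0\in I$. A positive tuple $\omega$ lies in $\mathcal S_I$ if and only if either $\omega_q=\lambda^q\omega_0$ for some $\lambda>0$, or
$$\omega\in\operatorname{int}\operatorname{pos}\{(t^q)_{q\in I}:t\in[a,b]\}\quad\text{for some }0<a<b.$$
Hernández Cifre and Tárraga [HT] gave another characterization for $n=3$, through a dual Blaschke diagram.

These results concern two star bodies. I know of no earlier characterization for three or more bodies, or for convex bodies. For classical mixed volumes, Shephard [S] settled the case of two convex bodies, and the general problem is open; see [H].

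### New results: any number of star bodies

Let $A$ be a set of $N\ge1$ vectors $\alpha\in\mathbb R^r$, each with $\sum_i\alpha_i=n$. Put $P=(0,\infty)^r$ and $v(x)=(x^\alpha)_{\alpha\in A}$ for $x\in P$. The dual mixed volumes of $K_1,\dots,K_r$ indexed by $A$ form the vector
$$V_A(K_1,\dots,K_r)=\frac1n\int_{S^{n-1}}v(\rho_{K_1},\dots,\rho_{K_r})\,d\sigma .$$

**Theorem A.** *For $\omega\in\mathbb R^A$ the following are equivalent.*

1. *$\omega=V_A(K_1,\dots,K_r)$ for some star bodies in $\mathbb R^n$.*
2. *$\omega\in\operatorname{relint}\operatorname{pos}v(X)$ for some nonempty connected set $X\subset P$.*
3. *$\omega=v(x_1)+\dots+v(x_{2N})$, where the points $x_j\in P$ lie in one connected component of*
$$Z=\{x\in P: v(x)\in\operatorname{span}(v(x_1),\dots,v(x_{2N}))\}.$$

For $r=2$, a connected set $X$ either lies on one ray or meets an interval of rays. In the second case $v(X)$ spans $\mathbb R^A$. This recovers the theorem of [AHH].

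Let $\mathcal D_{n,r}$ be the set of values of $V_A$ when $A$ consists of all nonnegative integer vectors with sum $n$. Describing it is the dual form of Shephard's problem.

**Theorem B.**

(a) *$\mathcal D_{n,r}$ is semialgebraic for all $n$ and $r$.*

(b) *For $n\le3$, $\mathcal D_{n,r}$ consists of all nonempty finite sums of vectors $v(x)$, $x\in P$. Equivalently, the polynomials $|\lambda_1K_1\,\tilde+\cdots\tilde+\,\lambda_rK_r|$ are exactly the sums of $n$-th powers of linear forms with positive coefficients.*

(c) *For each fixed $n\ge4$, it is PSPACE-hard to decide, given $r$ and a rational $\omega$, whether $\omega\in\mathcal D_{n,r}$.*

### New results: convex bodies

Let $\Phi$ be the set of positive concave functions on $(0,\infty)$ that equal $bt$ near $0$ and a constant $a$ near $\infty$. Equivalently, these are the functions
$$\varphi_\nu(t)=\int\min(t,x)\,d\nu(x),$$
where $\nu=-\varphi_\nu''$ is a nonzero finite positive measure with compact support in $(0,\infty)$. Let $\Phi_k\subset\Phi$ consist of the piecewise linear functions with at most $k$ corners, that is,
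$$\psi(t)=\sum_{i=1}^k\min(a_i,b_it),\qquad a_i,b_i>0 .$$

For $\varphi=\varphi_\nu$ with $\operatorname{supp}\nu\subset[c,d]\subset(0,\infty)$, define
$$W_q(\varphi)=\frac qn\,\frac{\varphi(c)^n}{c^{q}}+\frac{n-q}n\,\frac{\varphi(d)^n}{d^{q}}+\frac{q(n-q)}n\int_c^d\frac{\varphi(t)^n}{t^{q+1}}\,dt. \tag{1}$$
Differentiating in $c$ and $d$ shows that the choice of $[c,d]$ is irrelevant. Also $W_q(\min(a,bt))=a^{n-q}b^q$.

Call a finite set $I$ *admissible* if it contains $0$ whenever it contains a negative number, and contains $n$ whenever it contains a number greater than $n$. Finite subsets of $[0,n]$ are admissible, as are finite sets containing $\{0,n\}$.

**Theorem C.** *Let $I$ be admissible with $|I|\le2n+2$, and put $k=\lceil|I|/2\rceil$. The following are equivalent.*

1. *$\omega\in\mathcal C_I$.*
2. *$\omega=W_I(S,T)$ for two homothetic simplices $S,T$.*
3. *$\omega=W_I(\psi)$ for some $\psi\in\Phi_k$.*

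*If $|I|$ is even, $\psi$ is unique. The bound $2n+2$ is optimal: if $|I|\ge2n+3$, then 1 does not imply 2.*

This covers the dual Steiner polynomial, where $I=\{0,\dots,n\}$. By adjoining $0$ and $n$, it also covers every set of at most $2n$ real indices.

To state the inequalities, let $I=\{q_0<\dots<q_m\}\subset[0,n]$ and write $\omega=(\omega_0,\dots,\omega_m)$. For $k\ge1$ and $0\le i\le m-2k$, let $\psi_{i,k}\in\Phi_k$ be the function with exactly $k$ corners such that $W_{q_j}(\psi_{i,k})=\omega_j$ for $i\le j<i+2k$. It is unique if it exists. Condition $(A_{i,k})$ says that it exists and that
$$\omega_{i+2k}>W_{q_{i+2k}}(\psi_{i,k}).$$
For positive $\omega$, the function $\psi_{i,1}$ always exists, and $(A_{i,1})$ is a strict dual Aleksandrov–Fenchel inequality.

**Theorem D.** *Let $2\le m\le2n+1$. A positive tuple $\omega$ lies in $\mathcal C_I$ if and only if either $\omega\in W_I(\Phi_{\lfloor m/2\rfloor})$ or all the conditions $(A_{i,k})$ hold. Moreover, $(A_{i,k})$ and $(A_{i+1,k})$ imply that $\psi_{i,k+1}$ exists, so the conditions form a recursively defined system of inequalities.*

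**Corollary E.** *Let $I=\{0,\dots,n\}$.*

(a) *If $n\le3$, then $\mathcal C_I=\mathcal S_I$.*

(b) *If $n\ge4$, then $\mathcal C_I$ is not semialgebraic. In particular $\mathcal C_I\ne\mathcal S_I$.*

(c) *For convex bodies and for star bodies alike, the set of all roots of the dual Steiner polynomials $\sum_i\binom niW_iz^i$ is $\{z\ne0:|\arg z|>\pi/n\}$.*

In [AHH] the roots in the upper half-plane were shown to form a convex cone, which was determined for $n=2$; see also [HTY].

The convex results use the Brunn–Minkowski inequality for intersections, as in Rogers and Shephard [RS], together with a nonlinear form of Gauss quadrature. The latter is modelled on the principal representations of moment theory [KN] and on the sign-change method of Eskenazis, Nayar and Tkocz for the log-concave moment problem [ENT]. We do not determine $\mathcal C_I$ for $|I|>2n+2$.

## 2. Star bodies

Call a linear combination of the monomials $x^\alpha$, $\alpha\in A$, a *form*. The separation theorem gives the following criterion.

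> $(*)$ Let $\omega=\int v\,d\mu$ for a positive measure $\mu$ on $X$. Suppose that every form $f$ with $f\ge0$ on $X$ and $\int f\,d\mu=0$ vanishes on $X$. Then $\omega\in\operatorname{relint}\operatorname{pos}v(X)$.

### Proof of Theorem A

*1 ⇒ 2.* Let $X$ be the image of the sphere under $(\rho_{K_1},\dots,\rho_{K_r})$. It is connected, and it is the support of the image of $\sigma/n$. Apply $(*)$.

*2 ⇒ 3.* Choose a basis $v(y_1),\dots,v(y_d)$ of $\operatorname{span}v(X)$ with $y_i\in X$. For small $\varepsilon>0$ we have $\omega-\varepsilon\sum v(y_i)\in\operatorname{pos}v(X)$. By Carathéodory's theorem, $\omega$ is therefore a combination, with positive coefficients, of at most $2N$ vectors of $v(X)$ that span $\operatorname{span}v(X)$.

Split terms to get exactly $2N$, and absorb the coefficients using $v(\lambda x)=\lambda^nv(x)$. The resulting points lie in the connected set $\bigcup_{\lambda>0}\lambda X\subset Z$.

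*3 ⇒ 1.* The set $Z$ is the common zero set of finitely many real-analytic functions on $P$. Hence it is locally path connected [Ło], and some path $\gamma:[0,1]\to Z$ visits every $x_j$. By the definition of $Z$, we have $\int_0^1v(\gamma)=\sum\beta_jv(x_j)$ for some real $\beta_j$. For small $\varepsilon>0$,
$$\omega=\varepsilon\int_0^1v(\gamma)+\sum_j(1-\varepsilon\beta_j)\,v(x_j),\qquad 1-\varepsilon\beta_j>0 .$$
Traverse $\gamma$ in time $\varepsilon$, and insert a pause of length $1-\varepsilon\beta_j$ at each $x_j$. This gives a continuous path $\tilde\gamma:[0,T]\to P$ with $\omega=\int_0^Tv(\tilde\gamma)$.

As in [AHH], let $h(u)$ be the normalized measure of $\{w\in S^{n-1}:|w_1|\ge|u_1|\}$. The function $h$ is continuous and uniformly distributed on $[0,1]$. The coordinates of $(T/|B_2^n|)^{1/n}\,\tilde\gamma(Th(u))$ are the required radial functions. ∎

### Proof of Theorem B

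**(a)** The sets $Z$, with marked points $x_1,\dots,x_{2N}$, form a semialgebraic family over $P^{2N}$. By Hardt's theorem [BCR, Theorem 9.3.2], there is a finite semialgebraic partition of $P^{2N}$ such that the marked family is topologically trivial over each piece. So the connectedness requirement in condition 3 defines a union of pieces. The image of this union under $\sum v(x_j)$ is $\mathcal D_{n,r}$, which is semialgebraic by Tarski–Seidenberg.

**(b)** Necessity follows from Theorem A. Conversely, let $\omega=\sum v(x_j)$, and put $X=P\cap\operatorname{span}(x_j)$, a relatively open convex cone. Let $f\ge0$ on $X$ be a form vanishing at every $x_j$.

On the line through two zeros in $X$, $f$ has two double roots and degree at most $3$, so it vanishes. Hence the zeros of $f$ in $X$ form a convex cone. This cone has interior points in $\operatorname{span}(x_j)$, so $f=0$ on $X$. Now apply $(*)$ and Theorem A.

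**(c)** The following problem is PSPACE-complete [GKMP]: given a 3-CNF formula in $m$ variables and distinct solutions $s,t\in\{0,1\}^m$, decide whether they are joined by a path of solutions, changing one variable at a time. We write $s\sim t$ if they are. We may assume that each clause has three literals, possibly repeated, and that no clause contains a variable together with its negation.

*A continuous model.* For $z\in[0,1]^m$, read each literal as $z_i$ or $1-z_i$. Let $D$ be the set of $z$ for which every clause has a literal $\ge2/3$. Then $D$ contains every edge between two solutions. It also contains all points of the cube within $\ell_\infty$-distance $1/3$ of a solution.

For a vertex $e$, put $Q_e=\{z:\|z-e\|_\infty\le1/2\}$. If $z\in D$, the vertices $e$ with $z\in Q_e$ are the vertices of a face of the cube, and all of them are solutions. So the closed sets $D\cap\bigcup_{e\in C}Q_e$, where $C$ runs over the classes of $\sim$, partition $D$. Consequently,
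$$\text{if a connected subset of $D$ meets $Q_s$ and $Q_t$, then } s\sim t. \tag{2}$$

For each clause $(l_1,l_2,l_3)$, introduce two variables $w_1,w_2$ and put $w_3=1-w_1-w_2$. Let $y=(z,w)$ collect all variables. Let $g_j(y)$ run over the polynomials $z_i$, $1-z_i$ and, for each clause,
$$w_1,\quad w_2,\quad w_3,\quad w_1l_1+w_2l_2+w_3l_3-\tfrac23 .$$
With further variables $\xi_j\in\mathbb R^2$, put
$$B=\{y:g_j(y)\ge0\ \forall j\},\qquad X=\{(y,\xi):|\xi_j|^2=g_j(y)\ \forall j\}.$$
The projections $X\to B\to D$ are surjections of compact sets with connected fibres. Hence preimages of connected components are connected.

All coordinates on $X$ lie in $[-1,1]$. Embed $X$ in $P$ by adding $2$ to every coordinate and prefixing a coordinate equal to $1$. Forms then become the polynomials of degree at most $n$ in $(y,\xi)$.

*The vector $\omega$.* Define $y^s=(z^s,w^s)$ as follows. Obtain $z^s$ from $s$ by replacing $0$ and $1$ with $0.1$ and $0.9$. In each clause, give weight $0.9$ to a true literal and $0.05$ to the other two. Define $y^t$ likewise. All $g_j$ are positive on the two cubes of half-side $1/(100m)$ centred at $y^s$ and $y^t$.

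Choose $y$ uniformly in the union of these cubes, and then choose the $\xi_j$ independently and uniformly on their circles. Let $\mu$ be the resulting law on $X$, and put $\omega=\int v\,d\mu$. Averaging a monomial over the circles gives a rational polynomial of bounded degree in boundedly many coordinates of $y$. So $\omega$ is rational and computable in polynomial time.

*Suppose $s\sim t$.* Then $\operatorname{supp}\mu$ lies in a connected set $X'\subset X$. Let $f$ be a polynomial vanishing on $\operatorname{supp}\mu$, and write $\xi_j=\sqrt{g_j(y)}\,e^{i\theta_j}$. The Fourier coefficient of $f$ with multi-index $\kappa$ has the form $f_\kappa(y)\prod_j g_j(y)^{|\kappa_j|/2}$, where $f_\kappa$ is a polynomial. Each $f_\kappa$ vanishes on a cube, hence identically. Thus $f=0$ on $X$. By $(*)$ applied to $X'$ and Theorem A, $\omega\in\mathcal D_{n,r}$.

*Suppose $\omega=V_A(K_1,\dots,K_r)$.* Let $\mu'$ be the image of $\rho_{K_1}^n\,d\sigma/n$ under $(\rho_{K_1},\dots,\rho_{K_r})/\rho_{K_1}$. It has connected support, and it has the same moments as $\mu$ up to degree $4$. Integrating $(|\xi_j|^2-g_j)^2$ shows that $\operatorname{supp}\mu'\subset X$. Computing with $\mu$ also gives
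$$\int|z-z^s|^2|z-z^t|^2\,d\mu'\le10^{-4},\qquad\int|z-z^t|^2\,d\mu'\ge\tfrac14 .$$
So some point of $\operatorname{supp}\mu'$ has $|z-z^s|<0.4$, and hence $z\in Q_s$. The same holds for $t$. By (2), $s\sim t$. ∎

## 3. From convex bodies to concave functions

For convex bodies $K,L$, put $\varphi_{K,L}(t)=|K\cap tL|^{1/n}$.

**Lemma 1.** *We have $\varphi_{K,L}\in\Phi$, and $W_q(K,L)=W_q(\varphi_{K,L})$ for all real $q$. The functions arising from pairs of homothetic simplices are exactly those of $\Phi_{n+1}$.*

*Proof.* Concavity follows from the Brunn–Minkowski inequality and the inclusion
$$K\cap\big((1-\lambda)s+\lambda t\big)L\supset(1-\lambda)(K\cap sL)+\lambda(K\cap tL).$$
Also $tL\subset K$ for small $t$, and $K\subset tL$ for large $t$. So $\varphi_{K,L}\in\Phi$.

With $x=\rho_K/\rho_L$, we have
$$\varphi_{K,L}(t)^n=\frac1n\int_{S^{n-1}}\rho_K^n\,\min(1,t/x)^n\,d\sigma .$$
Formula (1) is linear in $\varphi^n$ and assigns $x^{-q}$ to $\min(1,t/x)$. This gives $W_q(\varphi_{K,L})=W_q(K,L)$.

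Take linear functionals $\ell_0,\dots,\ell_n$ that span the dual space and have sum zero. For $a\in(0,\infty)^{n+1}$, the set $T(a)=\{\ell_i\le a_i\ \forall i\}$ is a simplex. After a common rescaling of the $\ell_i$, its volume is $(\sum a_i)^n$. Every pair of homothetic simplices has the form $T(a),T(b)$ for such functionals. Finally, $T(a)\cap tT(b)=T\big((\min(a_i,tb_i))_i\big)$, so
$$\varphi_{T(a),T(b)}(t)=\sum_{i=0}^n\min(a_i,b_it).\qquad∎$$

Formula (1) gives $W_0(\varphi)=\varphi(\infty)^n$, $W_n(\varphi)=\varphi'(0)^n$, and
$$W_q(\varphi)=\frac{q(n-q)}n\int_0^\infty\varphi(t)^n\,t^{-q-1}\,dt\qquad(0<q<n). \tag{3}$$
So for $q\in[0,n]$, the functional $\|\varphi\|_q=W_q(\varphi)^{1/n}$ is monotone and is the restriction of a seminorm.

## 4. A nonlinear Gauss quadrature

In this section $J$ is admissible, $|J|=2k\ge2$, and $J'=J\setminus\{0,n\}$. Writing $[\,\cdot\,]$ for the indicator of a condition, we have
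$$|J'|=2k-2+[0\notin J]+[n\notin J]. \tag{4}$$

We use two forms of Descartes' rule of signs.

- A nontrivial combination of $s$ distinct real powers has at most $s-1$ positive zeros.
- If a continuous function $H\not\equiv0$ has $s$ sign changes, then $E(q)=\int_0^\infty H(t)t^{-q-1}dt$ has at most $s$ zeros, counted with multiplicity, in any open interval of absolute convergence.

The second follows by induction from Rolle's theorem. If $H$ changes sign at $t_0$, differentiating $t_0^qE(q)$ replaces $H$ by $H(t)\log(t_0/t)$, which has one sign change fewer.

**Proposition 2.** *Let $\varphi\in\Phi$ and $\psi\in\Phi_k$ be distinct, with $W_J(\varphi)=W_J(\psi)$. If $q\notin J$ and $J\cup\{q\}$ is admissible, then*
$$\big(W_q(\varphi)-W_q(\psi)\big)\prod_{j\in J}(q-j)>0 .$$
*In particular, $W_J$ is injective on $\Phi_k$.*

*Proof.* Put $H=\varphi^n-\psi^n$ and $\Delta(q)=W_q(\varphi)-W_q(\psi)$. Then $H=\beta t^n$ near $0$ and $H=\alpha$ near $\infty$, where $\alpha=\Delta(0)$ and $\beta=\Delta(n)$.

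Let $Q$ be the interval $(0,n)$, extended to $-\infty$ if $\alpha=0$ and to $+\infty$ if $\beta=0$. By (1),
$$\Delta(q)=\frac{q(n-q)}nE(q),\qquad E(q)=\int_0^\infty H(t)t^{-q-1}dt\qquad(q\in Q).$$
Admissibility gives $J\subset Q$, and $E$ vanishes on $J'$.

Between consecutive corners of $\psi$, the function $\varphi-\psi$ is concave. Before the first corner, $(\varphi-\psi)/t$ is nonincreasing. After the last corner, $\varphi-\psi$ is nondecreasing. Thus $\{H>0\}$ is a union of at most $k-1$ intervals, together with an interval starting at $0$ if $\beta>0$, and an unbounded interval if $\alpha>0$. The number of sign changes of $H$ is therefore at most
$$2k-2+[\alpha>0]+[\beta>0]\le|J'|,$$
by (4). Descartes' rule forces equality throughout.

It follows that $\alpha>0$ if $0\notin J$, and $\beta>0$ if $n\notin J$. It also follows that the zeros of $E$ in $Q$ are simple and are exactly the points of $J'$. Hence the zeros of $\Delta$ in $Q$ are simple and are exactly the points of $J$.

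We claim that $\Delta>0$ near the right end of $Q$.

- If $n\notin J$, that end is $n$, and $\Delta(n)=\beta>0$.
- If $n\in J$, then $\beta=0$. Since $H$ attains the bound on sign changes, its first nonzero sign is negative. So $E(q)<0$ and $\Delta(q)>0$ for large $q$.

This proves the inequality for $q\in Q$. The only other possibilities are $q=0\notin J$ and $q=n\notin J$. In these cases both $\Delta(q)$ and the product are positive.

If both functions belonged to $\Phi_k$, interchanging them would give a contradiction for $q\in(0,n)\setminus J$. This proves injectivity. ∎

**Proposition 3.** *For every $\varphi\in\Phi$ there is $\psi\in\Phi_k$ with $W_J(\psi)=W_J(\varphi)$.*

*Proof.* Put $\omega=W_J(\varphi)$, and fix $[c_0,d_0]\subset(0,\infty)$ containing $\operatorname{supp}\varphi''$. Consider the positive measures $\nu$ on $[c_0,d_0]$ with $W_J(\varphi_\nu)=\omega$.

The set $J$ contains some $j\in[0,n]$. By monotonicity, the mass $b$ of such a measure satisfies $b^nc_0^{n-j}\le\omega_j\le b^nd_0^{n-j}$. These measures therefore form a nonempty weakly compact set. The diameter of the support is lower semicontinuous, so we can choose $\nu$ minimizing it.

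Let $\psi=\varphi_\nu$, and let $[c,d]$ be the convex hull of $\operatorname{supp}\nu$. Suppose that $\operatorname{supp}\nu$ has at least $k+1$ points. We will shrink the support and reach a contradiction.

*Step 1: first variation.* By (1), the derivative of $W_q(\varphi_{\nu+s\xi})$ at $s=0$ is $\int U_q\,d\xi$, where
$$U_q(x)=q\,\psi(c_1)^{n-1}c_1^{1-q}+(n-q)\,\psi(d_1)^{n-1}d_1^{-q}\,x+q(n-q)\int_{c_1}^{d_1}\psi(t)^{n-1}\min(t,x)\,t^{-q-1}dt .$$
Here $[c_1,d_1]\subset(0,\infty)$ is any interval containing $[c,d]$ and $x$; the value does not depend on this choice. The function $U_q$ is $C^2$ on $(0,\infty)$ and has the following properties.

- $U_q''(x)=-q(n-q)\psi(x)^{n-1}x^{-q-1}$.
- $U_0$ is a positive multiple of $x$, and $U_n$ is a positive constant.
- If $q>0$, then $U_q'(x)=(n-q)\psi(\infty)^{n-1}x^{-q}$ for $x\ge d$. So $U_q'(\infty)=0$.
- If $q<n$, then $U_q(0+)=0$. Indeed, taking $c_1=x$ gives $U_q(x)=O\big(x^{n-q}+x+x\int_x^dt^{n-q-2}dt\big)$.

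*Step 2: the variations reach every direction.* Call a finite signed measure $\xi$ on $[c,d]$ *feasible* if $\nu+s\xi\ge0$ for some $s>0$. Put $U=(U_j)_{j\in J}$. We claim that the convex cone of vectors $\int U\,d\xi$, with $\xi$ feasible, is all of $\mathbb R^J$.

If not, there is $\lambda\ne0$ such that $V=\sum\lambda_jU_j$ satisfies $\int V\,d\xi\ge0$ for all feasible $\xi$. Taking $\xi=\delta_x$ and $\xi=-\nu$ shows that $V\ge0$ on $[c,d]$ and $V=0$ on $\operatorname{supp}\nu$.

Choose support points $c=y_0<\dots<y_k=d$. Then $V'$ vanishes at $y_1,\dots,y_{k-1}$ and somewhere in each $(y_{i-1},y_i)$. This gives $2k-1$ zeros. If $n\notin J$, then all $j\in J$ are below $n$, so $V(0+)=0$ and $V'$ has a further zero in $(0,c)$. If $0\notin J$, then all $j\in J$ are positive, so $V'(\infty)=0$.

By Rolle's theorem and (4), $V''$ has at least $|J'|$ positive zeros. Descartes' rule gives $\lambda_j=0$ for $j\in J'$. Then $V$ is affine and vanishes at $c$ and $d$, which forces $\lambda=0$. The claim follows.

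*Step 3: shrinking.* Choose feasible $\xi_1,\dots,\xi_{2k+1}$ such that the vectors $\int U\,d\xi_i$ span $\mathbb R^J$ and sum to zero. Put $\nu_s=\nu+\sum s_i\xi_i$. This is a nonzero positive measure when the $s_i$ are small and positive.

The map $F(s)=W_J(\varphi_{\nu_s})$ defined by (1) is polynomial. It is a submersion at $0$, and $(1,\dots,1)\in\ker dF(0)$. So the level set $F=\omega$ contains a point $s^*$ with small positive coordinates at which $F$ is still a submersion.

Push $\nu_s$ forward by $x\mapsto x-\varepsilon(x-c)$. This replaces $F$ by a polynomial map $F_\varepsilon$ whose coefficients are continuous in $\varepsilon$. By the implicit function theorem, $F_\varepsilon(s)=\omega$ has a solution near $s^*$ for small $\varepsilon>0$. The corresponding measure has support of diameter less than $d-c$, a contradiction. ∎

### Proof of Theorem C

If $|I|$ is odd, adjoin an index from $(0,n)$. Proposition 3 then gives $W_I(\Phi)=W_I(\Phi_k)$. Since $k\le n+1$, Lemma 1 yields
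$$\mathcal C_I\subset W_I(\Phi)=W_I(\Phi_k)\subset W_I(\Phi_{n+1})\subset\mathcal C_I, \tag{5}$$
and $W_I(\Phi_{n+1})$ is the set realized by homothetic simplices. This proves the equivalences. Uniqueness follows from Proposition 2.

Now let $|I|\ge2n+3$. The set $W_I(\Phi_{n+1})$ is a locally Lipschitz image of $(0,\infty)^{2n+2}$, so it has measure zero. It suffices to show that $\mathcal C_I$ has interior points.

Let $K$ be the unit ball and $L$ a centred ellipsoid that is not a ball, and put $f=\rho_L$. Multiply both radial functions by $(1+\sum_{p\in I}s_pf^p)^{1/n}$. For small $s$ the bodies remain convex, since their curvature remains positive. The value of $W_q$ changes by $\frac1n\sum_ps_p\int f^{p+q}d\sigma$. The matrix of this linear map is a Gram matrix of the linearly independent functions $f^p$, so it is invertible. ∎

## 5. The full set of inequalities

**Lemma 4.** *Let $J\subset[0,n]$ with $|J|=2k$, and let $\psi\in\Phi_k$ have exactly $k$ corners. Suppose that $\max J<q\le n$ and $y>W_q(\psi)$. Then some $\varphi\in\Phi$ satisfies $W_J(\varphi)=W_J(\psi)$ and $W_q(\varphi)=y$. If also $0\le p<\min J$ and $y'>W_p(\psi)$, one can require $W_p(\varphi)=y'$ as well.*

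*Proof.* We prove the second statement. For the first, omit everything involving $p$.

Parametrize the functions with exactly $k$ corners as $\psi_\theta$, where $\theta$ lists the ordered atoms of $-\psi_\theta''$ and their masses. Thus $\theta$ ranges over an open set $\Theta\subset\mathbb R^{2k}$. For $0<\varepsilon<1$ put
$$\eta_\varepsilon(t)=\varepsilon^{q/n}\min(1,t/\varepsilon),\qquad\zeta_\varepsilon(t)=\varepsilon^{-p/n}\min(1,\varepsilon t).$$
Then $W_j(\eta_\varepsilon)=\varepsilon^{q-j}$ and $W_j(\zeta_\varepsilon)=\varepsilon^{j-p}$. On $\Theta\times(0,\infty)^2$ define
$$G_\varepsilon(\theta,u,w)=(W_J,W_q,W_p)(\psi_\theta+u\eta_\varepsilon+w\zeta_\varepsilon).$$

If $0<p$ and $q<n$, then as $\varepsilon\to0$ these maps converge to
$$G(\theta,u,w)=\big(W_J(\psi_\theta),\ W_q(\psi_\theta)+u^n,\ W_p(\psi_\theta)+w^n\big).$$
To see this, discard in each coordinate the summands whose seminorm tends to $0$. For the $q$-coordinate, use (3): in the variable $\log t$, the function $t^{-q/n}\eta_\varepsilon(t)$ is a fixed $L^n$ function translated to infinity, so the $n$-th powers of the norms add in the limit. The $p$-coordinate is treated in the same way.

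If $q=n$, the $q$-coordinate of the limit is instead $(\|\psi_\theta\|_n+u)^n$. If $p=0$, the $p$-coordinate is $(\|\psi_\theta\|_0+w)^n$.

The relevant seminorms of $\eta_\varepsilon$ and $\zeta_\varepsilon$ are at most $1$. So the $G_\varepsilon$ are locally equicontinuous, and the convergence is locally uniform. The limit $G$ is continuous, and it is injective by Proposition 2. By invariance of domain it is a homeomorphism onto an open set, which contains the target $(W_J(\psi),y,y')$.

On a small closed ball about the target, $G_\varepsilon\circ G^{-1}$ tends uniformly to the identity. By Brouwer's fixed point theorem it takes the target value for small $\varepsilon$. ∎

### Proof of Theorem D

By (5), $\mathcal C_I=W_I(\Phi)$.

*Necessity.* Let $\omega=W_I(\varphi)$ with $\varphi\notin\Phi_{\lfloor m/2\rfloor}$. Given $i$ and $k$, Proposition 3 provides $\psi\in\Phi_k$ matching $\omega_i,\dots,\omega_{i+2k-1}$, and $\psi\ne\varphi$. If $\psi$ had only $l<k$ corners, Proposition 2 would forbid agreement at $2l+1$ indices. So $\psi$ has exactly $k$ corners, and Proposition 2 gives $(A_{i,k})$.

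*Sufficiency.* Tuples in $W_I(\Phi_{\lfloor m/2\rfloor})$ lie in $W_I(\Phi)$. Next suppose that $(A_{i,k})$ holds. By Lemma 4, some $\varphi\in\Phi$ realizes $\omega_i,\dots,\omega_{i+2k}$. Taking $i=0$ settles the case $m=2k$.

Suppose that $(A_{i+1,k})$ holds too. By uniqueness and the strict inequality in $(A_{i,k})$, no member of $\Phi_k$ realizes $\omega_i,\dots,\omega_{i+2k}$. Hence $\varphi\ne\psi_{i+1,k}$, and Proposition 2 gives
$$\omega_i>W_{q_i}(\psi_{i+1,k}).$$
The two-sided form of Lemma 4, applied to $\psi_{i+1,k}$, now realizes $\omega_i,\dots,\omega_{i+2k+1}$. Taking $i=0$ settles the case $m=2k+1$.

By Proposition 3, this last realization can be chosen in $\Phi_{k+1}$. It does not lie in $\Phi_k$, so $\psi_{i,k+1}$ exists. ∎

### Proof of Corollary E

**(a)** For $m=n\le3$, only $k=1$ occurs in Theorem D. The tuple of two star bodies either lies in $W_I(\Phi_1)$ or satisfies the strict dual Aleksandrov–Fenchel inequalities.

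**(b)** For $x\ge1$ let
$$\psi_x(t)=\min\Big(t,\ \frac{1+t}{1+x},\ 1\Big)\in\Phi_2,\qquad w_q(x)=W_q(\psi_x).$$
The corners are at $1/x$ and $x$. Since $\psi_x(t)=t\psi_x(1/t)$, we have $w_q=w_{n-q}$. Also $w_0=w_n=1$. Lemma 1 and Proposition 2, with $J=\{0,1,n-1,n\}$ and $q=2$, give
$$w_2(x)=\min\{\omega_2:\ \omega\in\mathcal C_I,\ \omega_0=\omega_n=1,\ \omega_1=\omega_{n-1}=w_1(x)\}. \tag{6}$$
If $\mathcal C_I$ were semialgebraic, $w_2$ would be a semialgebraic function of $w_1$. The two functions would then be algebraically dependent.

For integers $0<q<n$, formula (1) gives
$$w_q(x)=R_q(x)+2(n-1)\binom{n-2}{q-1}\frac{\log x}{(1+x)^n},$$
with $R_q$ rational. Hence $(n-2)w_1-w_2$ is rational. It equals $n-3\ne0$ at $x=1$, and it tends to $0$ as $x\to\infty$ by (3) and dominated convergence. So it is not constant.

Therefore $x$, and then $\log x$, are algebraic over $\mathbb R(w_1,w_2)$. Since $x$ and $\log x$ are algebraically independent, so are $w_1$ and $w_2$. Thus $\mathcal C_I$ is not semialgebraic, whereas $\mathcal S_I=\mathcal D_{n,2}$ is.

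**(c)** The polynomial equals $\frac1n\int(\rho_K+z\rho_L)^n\,d\sigma$. It is positive for $z\ge0$, and it has positive imaginary part when $0<\arg z\le\pi/n$. By conjugation, every root has $|\arg z|>\pi/n$.

Conversely, the least value of $|\arg z|$ over the roots is a continuous function on the connected parameter space $(0,\infty)^4$ of $\Phi_2$. It equals $\pi$ on $\Phi_1$. For $\min(1,t)+\min(\tau,\varepsilon t)$, the polynomial tends to $(1+z)^n+(1+\tau)^n-1$ as $\varepsilon\to0$. This limit has a root whose argument tends to $\pi/n$ as $\tau\to\infty$. So every argument in $(\pi/n,\pi]$ occurs for a pair of simplices. Dilating $K$ dilates the roots, which completes the proof. ∎

**Example.** Take $n=4$ and $x=2$ in (6). If convex bodies $K,L\subset\mathbb R^4$ have volume $1$ and $W_1=W_3=\frac{43}{72}+\frac2{27}\log2$, then
$$W_2(K,L)\ge\tfrac49+\tfrac4{27}\log2,$$
and a pair of homothetic simplices attains equality.

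## References

[AHH] D. Alonso-Gutiérrez, M. Henk, M. A. Hernández Cifre, *A characterization of dual quermassintegrals and the roots of dual Steiner polynomials*, Adv. Math. 331 (2018); arXiv:1707.01675.

[BCR] J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.

[ENT] A. Eskenazis, P. Nayar, T. Tkocz, *Sharp comparison of moments and the log-concave moment problem*, Adv. Math. 334 (2018); arXiv:1801.07597.

[GKMP] P. Gopalan, P. G. Kolaitis, E. Maneva, C. H. Papadimitriou, *The connectivity of Boolean satisfiability: computational and structural dichotomies*, SIAM J. Comput. 38 (2009); arXiv:cs/0609072.

[H] J. Huh, *Volume polynomials*, arXiv:2601.13249.

[HT] M. A. Hernández Cifre, M. Tárraga, *On the (dual) Blaschke diagram*, Bull. Braz. Math. Soc. 52 (2021).

[HTY] M. A. Hernández Cifre, M. Tárraga, J. Yepes Nicolás, *On the roots of polynomials with log-convex coefficients*, Canad. J. Math., published online 2022.

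[KN] M. G. Kreĭn, A. A. Nudel'man, *The Markov Moment Problem and Extremal Problems*, Amer. Math. Soc., 1977.

[L] E. Lutwak, *Dual mixed volumes*, Pacific J. Math. 58 (1975).

[Ło] S. Łojasiewicz, *Triangulation of semi-analytic sets*, Ann. Scuola Norm. Sup. Pisa 18 (1964).

[RS] C. A. Rogers, G. C. Shephard, *The difference body of a convex body*, Arch. Math. 8 (1957).

[S] G. C. Shephard, *Inequalities between mixed volumes of convex sets*, Mathematika 7 (1960).
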